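# Unbiased Imaging of Polaron Clouds by Rydberg Spectroscopy of a Diluted Bath

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dimer line in the absorption spectrum of a Rydberg impurity has been proposed as an *in situ* measure of the polaron cloud. The evidence for this mapping is numerical and limited to an immobile impurity in an ideal Fermi gas. We show that the mapping has a systematic error, because a bath atom contributes to the line only if no second atom is captured. The error can be removed by discarding a random fraction of the bath just before the probe pulse. For any impurity mass, either bath statistics, and any many-body state, the part of the spectrum linear in the retained fraction is an exact two-body spectrum of the original cloud. Under a local regularity condition, we prove that this expansion is uniform in the particle number. For a heavy impurity in an ideal Fermi gas, $K$ dilution settings give the dimer occupation with a relative error of at most $(\bar N/K)^K$, where $\bar N$ is the mean number of captured atoms. In equilibrium, this occupation is an exactly known linear functional of the density profile. The same spectra yield the full counting statistics of the captured atoms.

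---

An impurity in a quantum gas deforms its surroundings and forms a polaron. Energies and spectra of polarons are measured routinely with ultracold atoms [1,2], now also for very heavy impurities [3]. The spatial structure of the dressing cloud [4] is much less accessible. It has been imaged in optical lattices [5], but in a three-dimensional continuum gas it is typically smaller than an optical wavelength.

Ultralong-range Rydberg molecules [6] have a bond length in this range, and their excitation rates have been used to measure two- and three-body correlations of thermal gases [7,8]. Gievers, Wagner, and Schmidt [9] proposed exciting the impurity itself and reading the cloud density from the weight of the dimer line. For an immobile impurity in an ideal Fermi gas, they found numerically that the two quantities agree, with deviations at low density. The approach has since been applied to a static impurity in a mean-field superfluid [10], and recoil has been incorporated into determinant calculations of polaron spectra through a mass-gap description [11]. To our knowledge, no relation between line weight and density with a controlled error is available, even for infinite mass.

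In this Letter, we establish such a relation. We first show that the dimer line samples the *nearest neighbor* of the impurity, whose distribution can differ from the density by a factor of order one. We then add one step to the protocol: after the polaron has formed, each bath atom is kept with probability $p$ and removed otherwise. Unlike preparing a gas of lower density, this leaves the shape of the cloud unchanged. Extrapolation in $p$ reduces the measurement to a two-body problem, so that no theory of the polaron is needed to interpret it.

Several ingredients are known. Rydberg line weights have been related to bound-state occupations in Refs. [12,13], and density expansions of line shapes are standard in pressure broadening [14]. Variable loss is used to recover photon statistics from on/off detectors [15], and random thinning is a basic operation on point processes [16]. The new results are the protocol, its error bounds, and the exact relation to the density profile.

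*Model.*—We consider an impurity of mass $M$ at position $\mathbf X$ and $N$ bosons or fermions of mass $m$ at positions $\mathbf x_i$. We write $\mathbf r_i=\mathbf x_i-\mathbf X$ and set $\hbar=1$. The impurity interacts with the atoms through $V_1$ in its initial internal state and through a bounded, rapidly decaying central potential $V_{\rm R}$ in the Rydberg state. The initial many-body state $\Psi$ is arbitrary. It may be strongly correlated or out of equilibrium, and mixed states are included by averaging.

To dilute the bath, a short rf pulse transfers each atom with amplitude $\sqrt{1-p}$ to an auxiliary level, which is then emptied by resonant light, as in partial-transfer imaging [17]. We treat this step as instantaneous. A set $S$ of atoms remains with probability $p^{|S|}(1-p)^{N-|S|}$, and the subsequent dynamics is generated by

$$
H^S_\sigma=H_0+\sum_{i\in S}V_\sigma(\mathbf r_i),\qquad H_0=\frac{\mathbf P^2}{2M}+\sum_i\frac{\mathbf k_i^2}{2m},\tag{1}
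$$

with $\sigma\in\{1,{\rm R}\}$. Decoupling the removed atoms is equivalent to tracing them out. Equation (1) omits interactions among the retained atoms during the probe, as is appropriate for spin-polarized fermions. Their effect on $\Psi$ is fully included. We neglect photon recoil and the trap during the probe.

A weak pulse with envelope $f(t)$, duration $\tau$, and $\int|f|^2dt=1$ measures the absorption spectrum

$$
A_p(\omega)=\mathbb E_S\Big\|\int_0^\tau dt\,f(t)\,e^{-i\omega t}\,e^{iH^S_{\rm R}t}e^{-iH^S_1t}\,\Psi\Big\|^2,\tag{2}
$$

where $\mathbb E_S$ averages over the retained set. The total weight is $\int A_p\,d\omega/2\pi=1$. For $p=1$, a stationary state, and a long pulse, this is the spectrum studied in Ref. [9].

*Polaron cloud.*—The cloud is described by $\rho(\mathbf r)=\langle\sum_i\delta(\mathbf r-\mathbf r_i)\rangle$. This is the diagonal of the density matrix $\gamma$ of the impurity–atom relative motion. One obtains $\gamma$ by tracing over the center of mass of the pair and all other atoms, and summing over $i$. A single pair evolves under $h_\sigma=-\nabla^2/2m_r+V_\sigma$, with reduced mass $m_r$.

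Let $P_b$ project on all bound states of $h_{\rm R}$. Let $P_{\rm RM}$ project on the rotational levels of the Rydberg molecule (RM) in the outermost well. The quantity that carries the local density is the occupation

$$
n=\operatorname{tr}(\bar\gamma P_{\rm RM}),\qquad \bar\gamma=\int dt\,|f(t)|^2\,e^{-ih_1t}\gamma\, e^{ih_1t}.\tag{3}
$$

Let $u(r)$ be the radial $s$-wave function of the RM, and define $c=\int u\,dr>0$ and $\bar r=c^{-1}\int r\,u\,dr$. For a narrow orbital, $n\simeq4\pi\bar r^2c^2\rho(\bar r)$, as in Ref. [7]. The corrections for a general state are bounded in Sec. S1 of the Supplemental Material.

In the model of Ref. [9], no narrow-orbital approximation is needed. There $M=\infty$, the bath is an ideal Fermi gas of density $\rho_0$, and $V_1$ is a contact interaction with scattering length $a$. Denote the occupations with and without this interaction by $n_{\rm pol}$ and $n_0$, and let $\delta\rho=\rho_{\rm pol}-\rho_0$. At any temperature,

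$$
n_{\rm pol}-n_0=\int_0^\infty ds\,\mathcal K(s)\,4\pi s^2\delta\rho(s),\qquad \mathcal K(s)=2\int_0^{2s}dr\,u(r)\,u(2s-r).\tag{4}
$$

Thus $\mathcal K$ is the exact point-spread function of the probe. It is independent of $a$ and of temperature. With the width $w$ defined by $w^2=2c^{-2}\int|\mathcal K|(s-\bar r)^2ds$, we find

$$
\left|\frac{n_{\rm pol}-n_0}{4\pi\bar r^2c^2}-\delta\rho(\bar r)\right|\le\frac{w^2}{\bar r^2}\left[\rho_0+\frac{\theta(a)}{2\pi a^3}\right].\tag{5}
$$

Both relations are derived in Sec. S1. It remains to extract $n$ from a spectrum.

*Rydberg atom spectroscopy.*—We first take $M=\infty$, with $\Psi$ arbitrary. The number $N_b$ of bound atoms and the number $N_{\rm RM}$ of atoms in the RM levels commute with $H^S_{\rm R}$, so they label the spectral lines. The atomic line has $N_b=0$, and the dimer line has $N_b=N_{\rm RM}=1$. Their total weights are exactly (Sec. S2)

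$$
I_{\rm at}(p)=\big\langle(1-p)^{N_b}\big\rangle,\qquad I(p)=p\,\big\langle N_{\rm RM}(1-p)^{N_b-1}\big\rangle.\tag{6}
$$

The expectation values refer to the *undiluted* state, averaged over the pulse. In particular, $\langle N_{\rm RM}\rangle=n$.

Without dilution, one measures $I(1)=\langle N_{\rm RM}\,\delta_{N_b,1}\rangle$. Whenever a second atom is captured, the weight moves to a trimer or higher line. Normalizing to a gas without a polaron does not cancel this loss, because the polaron changes the probability of a second capture. For a coherent Bose condensate, for example, $I(1)=n\,e^{-\langle N_b\rangle}$. The normalized signal is then too small by a factor $e$ for each excess atom captured from the cloud.

The effect is also large for Fermi polarons. To estimate it, we idealize the Rydberg orbit as a sphere that captures exactly the atoms inside it, with the RM on its surface. The dimer weight is then proportional to the nearest-neighbor distribution. At unitarity and zero temperature, for radii $2\le k_{\rm F}r\le4$, we obtain (Sec. S3)

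$$
\overline{I_{\rm pol}(1)/I_0(1)}<0.23,\qquad\text{whereas}\qquad\rho_{\rm pol}(r)/\rho_0>0.81.\tag{7}
$$

The bar averages over this interval with the nearest-neighbor distribution of the free gas. The interval lies within the range $0.3\le k_{\rm F}r\le4$ identified as relevant in Ref. [9]. The numbers in Eq. (7) depend on the idealization, but Eq. (6) does not. The mechanism may contribute to the deviations reported in Ref. [9], where the potential was cut off near the nucleus.

Equation (6) also provides the remedy, since $I(p)/p\to n$ as $p\to0$. Very small $p$ is not required. From measurements at $p=p_0,2p_0,\dots,Kp_0\le1$, we form the Richardson extrapolation

$$
n^{(K)}=\sum_{j=1}^K(-1)^{j-1}\binom Kj\frac{I(jp_0)}{jp_0}.\tag{8}
$$

For every state,

$$
0\le n-n^{(K)}\le p_0^K\,\big\langle N_{\rm RM}(N_b-1)(N_b-2)\cdots(N_b-K)\big\rangle.\tag{9}
$$

For an ideal Fermi gas, at any temperature and also while the cloud is still forming, this gives

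$$
0\le\frac{n-n^{(K)}}{n}\le(p_0\bar N)^K,\tag{10}
$$

where $\bar N$ is the largest value of $\langle N_b\rangle$ during the pulse. Choosing $p_0=1/K$, the error falls faster than exponentially, as $(\bar N/K)^K$. The measurement of Ref. [9] is the case $K=1$. For $K=4$,

$$
n^{(4)}=16\,I(\tfrac14)-12\,I(\tfrac12)+\tfrac{16}{3}\,I(\tfrac34)-I(1).\tag{11}
$$

At unitarity, a sphere of radius $2/k_{\rm F}$ contains on average $1.13$ atoms. For $\bar N\le1.2$, four settings guarantee an error below $1\%$, and six an error below $10^{-4}$. Equations (5) and (10) together bound the systematic error of the reconstructed profile. The cost is noise amplification: a relative uncertainty $\epsilon$ in each weight changes $n^{(K)}$ by at most $(2^K-1)\epsilon\,n$.

The atomic line supplies further information. For a stationary ideal Fermi gas, $p_0\bar N\le-\ln I_{\rm at}(p_0)$, so the bound (10) can be evaluated from the data. For any state, $I_{\rm at}(1-z)=\langle z^{N_b}\rangle$ is the generating function of the number of captured atoms. It therefore determines their full counting statistics.

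The weights in Eq. (6) include the shake-up wings of the lines. For the ideal Fermi gas, Sec. S2 gives a corresponding bound when only a finite frequency window is integrated.

*Mobile impurity.*—For finite $M$, recoil couples the bath atoms and $N_b$ is no longer conserved. The term linear in $p$ nevertheless remains simple, because it involves only sets $S$ with at most one atom. Writing $A_p=\sum_dp^dA^{(d)}$, we have

$$
A^{(1)}(\omega)=\operatorname{tr}\gamma\big[T^\dagger T-A^{(0)}(\omega)\big],\qquad T=\int dt\,f(t)\,e^{-i\omega t}e^{ih_{\rm R}t}e^{-ih_1t}.\tag{12}
$$

Here $A^{(0)}=|\int f e^{-i\omega t}dt|^2$ is the line of the bare impurity. The dimer line in $A^{(1)}$ is the contribution $\operatorname{tr}(\gamma T^\dagger P_{\rm RM}T)$. By Parseval's theorem, its weight is exactly

$$
\int\frac{d\omega}{2\pi}\operatorname{tr}\big(\gamma\,T^\dagger P_{\rm RM}T\big)=n.\tag{13}
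$$

Recoil during the probe enters only through the reduced mass. Equations (12) and (13) also hold if the retained atoms interact with each other or if the Rydberg interaction is nonadditive [18], since both effects require two atoms.

This would be of little use if the linear regime shrank to $p\lesssim1/N$. We show in Sec. S4 that it does not. Consider Eq. (1) with smooth, rapidly decaying potentials. Suppose that the local density and velocity moments of $\Psi$, defined in Eq. (S10), are bounded independently of $N$. Then, for every $K$,

$$
\Big|A_p(\omega)-\sum_{d=0}^Kp^dA^{(d)}(\omega)\Big|\le C_K\,p^{K+1},\qquad0\le p\le1,\tag{14}
$$

with $C_K$ independent of $N$ and $\omega$. The proof is nonperturbative in the potentials and in $m/M$. Applying the extrapolation (8) to $A_p-A^{(0)}$ thus gives $A^{(1)}$ with an error $O(p_0^K)$, also in the thermodynamic limit.

*Conclusion.*—Random dilution removes the nearest-neighbor bias from Rydberg spectroscopy of polaron clouds. For the heavy Fermi polaron, the measurement has an exact point-spread function and explicit error bounds. For mobile impurities and correlated baths, including Bose polarons and impurities in paired superfluids, it is calibrated by two-body physics alone. Varying the delay between preparation and dilution follows the cloud in real time.

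Some limitations remain. We assume that removal does not disturb the retained atoms and, as in earlier work, that the dimer line can be resolved. The constants in Eq. (14) establish uniformity but are too crude to serve as experimental error bars. We have not proved Eq. (14) for strictly zero-range forces or with bath–bath interactions acting during the pulse.

---

# Supplemental Material

Section S1 relates the occupation $n$ to the density profile. Section S2 derives the line weights and the extrapolation bounds. Section S3 evaluates the bias of the undiluted measurement, and Sec. S4 proves the expansion for a mobile impurity.

## S1. Details on the density profile

### Exact point-spread function

A static contact interaction affects only the $s$ wave. With $\tan\delta_k=-ka$ and the Fermi distribution $n_{\rm F}(k)$, the radial $s$-wave kernel of $\gamma$ in infinite volume is

$$
\gamma_s(r,r')=\frac2\pi\int_0^\infty dk\,n_{\rm F}(k)\sin(kr+\delta_k)\sin(kr'+\delta_k)+\theta(a)\,n_B\,\frac2a\,e^{-(r+r')/a}.\tag{S1}
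$$

Here $n_B\in[0,1]$ is the occupation of the contact bound state. The state is stationary, so $\bar\gamma=\gamma$.

The product of sines equals $\frac12\cos[k(r-r')]-\frac12\cos[k(r+r')+2\delta_k]$. Its first term does not depend on $\delta_k$. The difference between Eq. (S1) and the free kernel is therefore $F\big(\frac{r+r'}2\big)$, where

$$
F(s)=\frac1\pi\int_0^\infty dk\,n_{\rm F}(k)\big[\cos2ks-\cos(2ks+2\delta_k)\big]+\theta(a)\,n_B\,\frac2a\,e^{-2s/a}.\tag{S2}
$$

Setting $r=r'$ identifies $F(s)=4\pi s^2\delta\rho(s)$. All higher partial waves cancel in $n_{\rm pol}-n_0$, which leaves

$$
n_{\rm pol}-n_0=\iint dr\,dr'\,u(r)\,u(r')\,F\big(\tfrac{r+r'}2\big).
$$

Substituting $r'=2s-r$ gives Eq. (4).

The kernel satisfies $\int\mathcal K\,ds=c^2$ and $\int(s-\bar r)\mathcal K\,ds=0$. Taylor's theorem then yields

$$
\big|n_{\rm pol}-n_0-c^2F(\bar r)\big|\le\tfrac14c^2w^2\sup|F''|.
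$$

Since $\int k^2n_{\rm F}\,dk=2\pi^2\rho_0$, Eq. (S2) implies $|F''|\le16\pi\rho_0+8\theta(a)/a^3$. Dividing by $4\pi\bar r^2c^2$ proves Eq. (5). If $u\ge0$, then $w^2$ is the variance of the distribution $u/c$.

### General states

Write $\bar\gamma=\sum_\alpha|\varphi_\alpha\rangle\langle\varphi_\alpha|$ with unnormalized orbitals. Collect the functions $r\varphi_\alpha(r,\Omega)$ into a vector $\Phi(r)\in\ell^2\otimes L^2(S^2)$. Then $\|\Phi(r)\|^2=4\pi r^2\bar\rho(r)$, where $\bar\rho$ is the density of $\bar\gamma$ averaged over angles.

Let $\Pi_l$ project on angular momentum $l$, and let $u_l$ be the corresponding radial RM function, with $u_l=0$ if the level is unbound. Then

$$
\sqrt n=\Big\|\sum_l\Pi_l\int u_l\,\Phi\,dr\Big\|.
$$

We split $u_l=u+(u_l-u)$ and expand $\Phi$ about $\bar r$ in the first part. The linear term vanishes by the definition of $\bar r$. The triangle inequality gives

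$$
\Big|\sqrt n-c\sqrt{4\pi\bar r^2\bar\rho(\bar r)}\Big|\le\frac12\int dr\,|u|\,(r-\bar r)^2\max_s\|\Phi''(s)\|+\Big\|\sum_l\Pi_l\int(u_l-u)\,\Phi\,dr\Big\|,\tag{S3}
$$

where $s$ runs between $r$ and $\bar r$. The first term is of second order in the orbital width. The second describes the centrifugal distortion of the populated rotational levels.

### Effect of finite pulse length

For $M=\infty$ and an ideal bath, $e^{-ih_1t}\gamma e^{ih_1t}$ is the true time-dependent density matrix of the undiluted cloud. In general, the two agree at $t=0$. Their densities also have the same first time derivative there, because both obey the continuity equation with the same initial current. For a stationary cloud with smooth interactions, the pulse average therefore changes the density only by $O(\tau^2)$.

## S2. Details on line weights

### Exact weights

Let $M=\infty$, and let $Q$ be a projector on the retained atoms that commutes with $H_{\rm R}^S$. By Parseval's theorem, the part of Eq. (2) with final states in $Q$ has the weight

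$$
\mathbb E_S\int dt\,|f(t)|^2\,\big\|Qe^{-iH_1^St}\Psi\big\|^2.
$$

The evolution factorizes over atoms, and a unitary acting on removed atoms does not change this norm. We may thus replace $H_1^S$ by the undiluted Hamiltonian.

For the atomic line, $Q=\prod_{i\in S}(1-P_{b,i})$. For the dimer line, $Q=\sum_{i\in S}P_{{\rm RM},i}\prod_{j\in S\setminus i}(1-P_{b,j})$. Averaging over $S$ gives

$$
I_{\rm at}=\Big\langle\prod_i(1-pP_{b,i})\Big\rangle,\qquad I=p\,\Big\langle\sum_iP_{{\rm RM},i}\prod_{j\ne i}(1-pP_{b,j})\Big\rangle.\tag{S4}
$$

All these projectors commute and $P_{\rm RM}\le P_b$, so Eq. (S4) is Eq. (6).

### Extrapolation error

By Eq. (6),

$$
g(p)\equiv I(p)/p=\sum_{j\ge0}q_j(1-p)^j,\qquad q_j=\langle N_{\rm RM}\,\delta_{N_b,j+1}\rangle\ge0,
$$

and $g(0)=n$. The error of Eq. (8) is a $K$th finite difference:

$$
n-n^{(K)}=\sum_{j=0}^K(-1)^j\binom Kj g(jp_0)=(-1)^K\int_{[0,p_0]^K}d^Ks\;g^{(K)}(s_1+\dots+s_K).\tag{S5}
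$$

On $[0,1]$, the function $(-1)^Kg^{(K)}$ is nonnegative and largest at $p=0$. Its value there is $\langle N_{\rm RM}(N_b-1)\cdots(N_b-K)\rangle$. This proves Eq. (9). The noise estimate in the main text follows from $0\le g\le n$.

An ideal Fermi gas, in equilibrium or after a quench of a static impurity, is in a number-conserving Gaussian state. Let $\Gamma=P_b\gamma P_b$ at a given time, written in the basis of bound states. Wick's theorem and Hadamard's inequality for positive matrices give

$$
\big\langle N_{\rm RM}(N_b-1)\cdots(N_b-K)\big\rangle=\sum_{\beta_0\in{\rm RM}}\;\sum_{\beta_1,\dots,\beta_K}\det\big[\Gamma_{\beta_i\beta_j}\big]_{i,j=0}^K\le\langle N_{\rm RM}\rangle\,(\operatorname{tr}\Gamma)^K.\tag{S6}
$$

Averaging over the pulse proves Eq. (10). In a stationary state, $I_{\rm at}(p)=\det(1-p\Gamma)\le e^{-p\operatorname{tr}\Gamma}$, which gives $p\bar N\le-\ln I_{\rm at}(p)$.

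### Effect of a finite frequency window

Consider the equilibrium ideal Fermi gas and a long pulse. Dilution multiplies every $d$-body density matrix by $p^d$, so the diluted state is Gaussian with one-body matrix $p\gamma$. By the determinant formula [19], the spectrum is $A_p(\omega)=\int dt\,e^{i\omega t}\mathcal S_p(t)$, where

$$
\mathcal S_p(t)=\det[1+pL(t)],\qquad L(t)=\gamma^{1/2}(U-1)\gamma^{1/2},\qquad U=e^{ih_1t}e^{-ih_{\rm R}t}.
$$

The trace norm $\Lambda(t)=\|L(t)\|_1$ is finite in infinite volume. Indeed, with $R_\sigma=(h_\sigma-i)^{-1}$, Duhamel's formula gives

$$
\Lambda(t)\le(2+|t|)\,\|R_1-R_{\rm R}\|_1\,\|(h_1^2+1)\gamma\|.
$$

The contact interaction changes the free resolvent by a rank-one operator, and the bounded, integrable potential $V_{\rm R}$ changes it by a trace-class operator.

For $0\le p\le1$, the operator $1+pL$ is the compression of the unitary $1\oplus U$ by the isometry $(\sqrt{1-p\gamma},\sqrt{p\gamma})^T$. The eigenvalues $\lambda_k$ of $L$ therefore obey $|1+p\lambda_k|\le1$. We also have $\mathcal S_p=\prod_k(1+p\lambda_k)$ and $\sum_k|\lambda_k|\le\Lambda$ [20]. Differentiating the product gives $|\partial_p^{K+1}\mathcal S_p|\le\Lambda^{K+1}$.

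Now let $\chi(\omega)$ be a smooth, compactly supported window with $\chi(0)=0$, and let $\hat\chi(t)=\int\chi\,e^{i\omega t}d\omega/2\pi$. The measured weight is $I_\chi(p)=\int dt\,\hat\chi\,(\mathcal S_p-1)$. We insert

$$
\frac{\mathcal S_p-1}{p}=\int_0^1dy\,\partial_{p'}\mathcal S_{p'}\big|_{p'=yp}
$$

into Eq. (S5) and obtain

$$
\big|I_\chi'(0)-n_\chi^{(K)}\big|\le\frac{p_0^K}{K+1}\int dt\,|\hat\chi(t)|\,\Lambda(t)^{K+1},\tag{S7}
$$

where $n_\chi^{(K)}$ is Eq. (8) evaluated with $I_\chi$.

In terms of eigenstates $\alpha$ of $h_1$ and $\beta$ of $h_{\rm R}$, the slope is

$$
I'_\chi(0)=\sum_{\alpha\beta}\gamma_{\alpha\alpha}\,|\langle\beta|\alpha\rangle|^2\,\chi(\varepsilon_\beta-\varepsilon_\alpha).
$$

It equals $n$ when the window selects the single-atom transitions into the RM levels. The window need not contain the many-body wings.

## S3. Nearest-neighbor bias at unitarity

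In this section only, we replace $P_b$ by the indicator function of a ball of radius $R$ and the RM by a thin shell on its surface. Let $x=k_{\rm F}R$. At $p=1$, the atomic weight is the probability $E(x)=\det(1-\Gamma)$ that the ball is empty. The dimer weight is proportional to the nearest-neighbor density $-E'(x)$, with a prefactor independent of the state. Hence $I_{\rm pol}/I_0=E'_{\rm pol}/E'_0$. Its average over $2\le x\le4$ with weight $-E_0'$ is

$$
\frac{E_{\rm pol}(2)-E_{\rm pol}(4)}{E_0(2)-E_0(4)}\le\frac{E_{\rm pol}(2)/E_0(2)}{1-E_0(4)/E_0(2)}.\tag{S8}
$$

The determinant factorizes over partial waves, and only the $s$-wave factors differ between $E_{\rm pol}$ and $E_0$. At zero temperature, their kernels on $[0,R]$ are

$$
\Gamma^s_{\rm pol}=\frac2\pi\int_0^{k_{\rm F}}dk\,\cos kr\cos kr',\qquad\Gamma^s_0=\frac2\pi\int_0^{k_{\rm F}}dk\,\sin kr\sin kr'.
$$

For $0\le\Gamma\le1$ and any normalized $\phi$, one has

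$$
1-\operatorname{tr}\Gamma\le\det(1-\Gamma)\le\min\big\{1-\langle\phi|\Gamma|\phi\rangle,\;e^{-\operatorname{tr}\Gamma}\big\}.
$$

We take a constant $\phi$ for the polaron and use the trace for the free gas. With the sine integral $\operatorname{Si}$, this gives

$$
\det(1-\Gamma^s_{\rm pol})\le1-\frac2\pi\Big[\operatorname{Si}(2x)-\frac{\sin^2x}{x}\Big],\qquad\det(1-\Gamma^s_0)\ge1-\frac1\pi\Big[x-\frac{\operatorname{Si}(2x)}2\Big].\tag{S9}
$$

Using $\operatorname{Si}(4)=1.758203\ldots$, we find at $x=2$ that the first determinant is below $0.1439$ and the second is above $0.6432$. Thus $E_{\rm pol}(2)/E_0(2)<0.2238$.

For the free gas, the trace over all partial waves is $2x^3/9\pi$. This gives $E_0(2)>0.434$ and $E_0(4)<0.0109$. The right-hand side of Eq. (S8) is therefore below $0.23$.

On the other hand, Eq. (S2) with $\delta_k=\pi/2$ gives

$$
\frac{\rho_{\rm pol}}{\rho_0}=1+\frac{3\sin2x}{2x^3}\ge\frac{13}{16}\qquad\text{for }x\ge2.
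$$

This establishes Eq. (7). The mean atom number in the ball is $2x^3/9\pi+\operatorname{Si}(2x)/\pi$, which is $1.13$ at $x=2$.

## S4. Cluster expansion for a mobile impurity

### Linear term

Let $A_S$ denote the squared norm in Eq. (2). Then $A_p=\sum_Sp^{|S|}(1-p)^{N-|S|}A_S$, and

$$
A^{(1)}=\sum_i\big(A_{\{i\}}-A_\emptyset\big).
$$

For $S=\{i\}$, the center-of-mass energy of the pair and the energies of the other atoms cancel in $e^{iH^S_{\rm R}t}e^{-iH^S_1t}$. What remains is $e^{ih_{\rm R}t}e^{-ih_1t}$, acting on $\mathbf r_i$. This proves Eq. (12).

### Assumptions for the uniform bound

Let $V_1$ and $V_{\rm R}$ be real Schwartz functions, and measure lengths in units of $\bar r$. The relative velocities $\mathbf v_i=\mathbf k_i/m-\mathbf P/M$ commute with each other. For a set $D$ of $d$ atoms, define

$$
\zeta_D=\prod_{i\in D}\frac1{1+r_i^2},\qquad\mathcal N_D=\sum_{|\alpha|\le4d}\|\zeta_D\,v^\alpha\Psi\|^2,\qquad\mathcal M_d=\sum_{|D|=d}\mathcal N_D.\tag{S10}
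$$

Here $v^\alpha$ runs over monomials in the components of $\mathbf v_i$, $i\in D$. We assume that $\mathcal M_d$ is bounded independently of $N$ for $d\le4K+4$.

Each $\mathcal M_d$ is an integral of velocity-weighted $d$-atom correlation functions around the impurity against $\prod_i(1+r_i^2)^{-2}$. This weight is integrable in three dimensions. The assumption therefore holds whenever these correlation functions are uniformly bounded. It concerns only the initial state.

### Cluster operators

Free motion gives $\mathbf r_i(t)=\mathbf r_i+t\mathbf v_i$, with

$$
[r_i^\mu,v_j^\nu]=i\,\delta_{\mu\nu}\Big(\frac{\delta_{ij}}m+\frac1M\Big).\tag{S11}
$$

The bracket on the right is at most $1/m_r$. For fixed $t\le\tau$, we have $e^{iH^S_{\rm R}t}e^{-iH_1^St}=W_S(2t)$, where $W_S(0)=1$ and

$$
i\partial_sW_S=\sum_{i\in S}Y_i(s)\,W_S,\qquad Y_i(s)=\begin{cases}V_1(\mathbf r_i(s)),&s\le t,\\-V_{\rm R}(\mathbf r_i(2t-s)),&s>t.\end{cases}
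$$

The Dyson series converges in norm. Let $\mathcal C_B(s)$ be the sum of its terms in which exactly the labels in $B$ occur, with $\mathcal C_\emptyset=1$. Then $W_S=\sum_{B\subseteq S}\mathcal C_B$, and

$$
i\partial_s\mathcal C_B=\sum_{j\in B}Y_j\,\mathcal C_B+G_B,\qquad G_B=\sum_{j\in B}Y_j\,\mathcal C_{B\setminus j}.
$$

The truncation $W_S^{(J)}=\sum_{B\subseteq S,\,|B|\le J}\mathcal C_B$ therefore satisfies

$$
\Big(i\partial_s-\sum_{j\in S}Y_j\Big)W_S^{(J)}=-\sum_{B\subseteq S,\,|B|=J+1}G_B.
$$

Since the exact evolution is unitary, Duhamel's formula gives

$$
\big\|[W_S(2t)-W_S^{(J)}(2t)]\Psi\big\|\le\int_0^{2t}ds\,\Big\|\sum_{B\subseteq S,\,|B|=J+1}G_B(s)\Psi\Big\|.\tag{S12}
$$

### Locality estimate

Let $Z_B$ be $\mathcal C_B$ or $G_B$, and let $Z'_{B'}$ be $\mathcal C_{B'}$ or $G_{B'}$, each at arbitrary admissible times. Put $D=B\cup B'$ and $d=|D|$. We show that

$$
\big|\langle Z_B\Psi|Z'_{B'}\Psi\rangle\big|\le b_d\,\mathcal N_D,\tag{S13}
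$$

where $b_d$ depends only on $d$, $\tau$, $m_r$, and the potentials. By approximation, it suffices to take a Schwartz function $\Psi$.

*(i) Weighted norms.* Call an operator $O$ tempered if $\xi O\xi^{-1}$ is bounded for every weight $\xi=\prod_{i\in D}(1+r_i^2)^{e_i}$ with $e_i\in\{0,\pm1\}$. Products and adjoints of tempered operators are tempered, as are bounded functions of the positions.

Let $0\le t'\le\tau$. By Eq. (S11), $e^{i\mathbf q\cdot\mathbf r_j(t')}$ is a phase factor times a translation that shifts each $\mathbf r_i$ by at most $q\tau/m_r$. We use $1+|\mathbf r+\mathbf y|^2\le2(1+r^2)(1+y^2)$. For a Schwartz function $\phi(\mathbf r)=\int d^3q\,\hat\phi(\mathbf q)e^{i\mathbf q\cdot\mathbf r}$, this gives

$$
\big\|\xi\,\phi(\mathbf r_j(t'))\,\xi^{-1}\big\|\le\int d^3q\,|\hat\phi(\mathbf q)|\,\big[2(1+q^2\tau^2/m_r^2)\big]^d<\infty.\tag{S14}
$$

*(ii) Spatial decay.* A Dyson term of $Z_B$ is a product $\Theta$ of $\ell$ factors of the form $\phi(\mathbf r_j(t'))$. It contains at least one factor $\phi(\mathbf r_i(t_i))$ for each $i\in B$. Write

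$$
\Theta\,r_i^\mu=\Theta\,r_i^\mu(t_i)-t_i\,\Theta\,v_i^\mu.
$$

We commute $r_i^\mu(t_i)$ to the left until it reaches that factor, where it replaces $\phi$ by $r^\mu\phi$. By Eq. (S11), each commutator on the way replaces one factor by a derivative of itself, times a constant of modulus at most $\tau/m_r$. Every resulting product again contains a factor for each $i\in B$.

We repeat this for all coordinates in the polynomial $\zeta_B^{-2}$, whose degree is $4|B|$. Velocities generated in earlier steps are kept on the right by means of Eq. (S11). The procedure produces $O\big((\ell+1)^{4d}\big)$ terms of the form $\Theta'v^\alpha$ with $|\alpha|\le4|B|$.

The factors of $\Theta'$ come from a finite list of Schwartz functions, so Eq. (S14) bounds each by a common constant. The sum over labels contributes at most $d^\ell$. The ordered time integrals contribute at most $(2\tau)^\ell/\ell!$, with $\ell$ replaced by $\ell-1$ for $G_B$. The series thus converges in all the weighted norms, and

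$$
Z_B\,\zeta_B^{-2}=\sum_\alpha\tilde O_\alpha v^\alpha
$$

with tempered $\tilde O_\alpha$. We multiply by $\zeta_B^2$ on the right and commute it through $v^\alpha$. Every derivative of $\zeta_B^2$ is $\zeta_B^2$ times a bounded function. Hence

$$
Z_B=\sum_{|\alpha|\le4|B|}O_\alpha\,\zeta_B^2\,v^\alpha,\tag{S15}
$$

where the $O_\alpha$ are tempered, with bounds independent of $N$ and of the times.

*(iii) Matrix elements.* Choose $\xi=\zeta_{B\setminus B'}/\zeta_{B'\setminus B}$. Then $\zeta_B^2=\xi\,\zeta_{B\cap B'}\,\zeta_D$ and $\zeta_{B'}^2=\xi^{-1}\zeta_{B\cap B'}\,\zeta_D$. Since $\zeta_{B\cap B'}\le1$, Eq. (S15) gives

$$
\big|\langle Z_B\Psi|Z'_{B'}\Psi\rangle\big|\le\sum_{\alpha,\alpha'}\big\|\xi\,O_\alpha^\dagger O'_{\alpha'}\,\xi^{-1}\big\|\;\|\zeta_Dv^\alpha\Psi\|\;\|\zeta_Dv^{\alpha'}\Psi\|.
$$

The Cauchy–Schwarz inequality now yields Eq. (S13).

### Average over the retained atoms

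Both $B$ and $B'$ lie in $S$ with probability $p^{|B\cup B'|}$. A set of $d$ atoms is the union of at most $3^d$ ordered pairs $(B,B')$. Equation (S13) therefore implies

$$
\mathbb E_S\Big\|\sum_{B\subseteq S,\,|B|=J+1}G_B\Psi\Big\|^2\le\sum_{d=J+1}^{2J+2}3^d\,b_d\,\mathcal M_d\,p^d.\tag{S16}
$$

Let $T_S=\int dt\,f(t)e^{-i\omega t}W_S(2t)$, and define $T_S^{(J)}$ in the same way from $W_S^{(J)}$. We have $\|T_S\|\le\int|f|\,dt\le\sqrt\tau$. Equations (S12) and (S16), with Minkowski's inequality, give

$$
\Big[\mathbb E_S\big\|(T_S-T_S^{(J)})\Psi\big\|^2\Big]^{1/2}\le C\,p^{(J+1)/2},
$$

where $C$ is independent of $N$ and $\omega$. Choosing $J=2K+1$, we obtain

$$
\Big|A_p-\mathbb E_S\big\|T_S^{(J)}\Psi\big\|^2\Big|\le2\sqrt\tau\,C\,p^{K+1}+C^2p^{2K+2}.\tag{S17}
$$

Finally, $\mathbb E_S\|T_S^{(J)}\Psi\|^2$ is a polynomial in $p$ of degree at most $2J$. Its coefficient of $p^d$ collects the pairs with $|B\cup B'|=d$. By Eq. (S13), this coefficient is at most $3^db_d\mathcal M_d\,\tau$ in modulus. For $d\le J$, the truncation excludes no such pair, so the coefficient equals $A^{(d)}$. Dropping the terms with $d>K$ adds an error $O(p^{K+1})$ that is uniform in $N$ and $\omega$. Together with Eq. (S17), this proves Eq. (14).
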